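# Stripes and entropy of Grothendieck random permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grothendieck random permutation is the Demazure product of a random pipe dream of size $n$. Its plot is known to have a limit shape, and simulations show stripes inside that shape. We determine the local limit of the plot. Seen from a typical point in the interior, the plot is a single decreasing chain. The horizontal and vertical gaps of the chain are independent first passage times of lazy random walks. This answers questions of Morales, Panova, Petrov and Yeliussizov, and of Defant, for this model.

As a consequence, the entropy of the permutation is of order $n$ rather than $n\log n$, although its limit shape has a two-dimensional density. We also compute the density of descents. For uniform pipe dreams the expected number of descents is asymptotic to $n\log 2$.

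## 1. Introduction

A *pipe dream* is an array of tiles of two kinds, crosses and elbows. We index tiles by pairs $(i,j)$ of positive integers, with rows $i$ counted from the top. Fix $p\in(0,1)$ and put $s=1-p$. Each tile with $i+j\le n$ is independently a cross with probability $p$, and all other tiles are elbows.

Pipe $a$ enters row $a$ from the left and travels up and to the right. At an elbow, the pipe arriving from the left turns up and the pipe arriving from below turns right. At a cross both go straight, unless they have crossed before, in which case they turn as at an elbow. Let $w_n(a)$ be the column in which pipe $a$ leaves the top. The permutation $w_n$ of $\{1,\dots,n\}$ is the *Grothendieck random permutation* of [16]. (That paper uses the inverse permutation, which has the same law.) Its *plot* is $\Pi_n=\{(a,w_n(a)):a\le n\}$.

On large scales $\Pi_n$ is well understood. Let $\mathcal C=\{(x,y):sx<y<x/s\}$ and
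$$
\Phi(x,y)=\frac{2\sqrt{sxy}-s(x+y)}{p}\ \text{ on }\mathcal C,\qquad \Phi(x,y)=\min(x,y)\ \text{ off }\mathcal C .
$$

**Theorem 1.1 (Morales, Panova, Petrov and Yeliussizov [16]).** *The uniform measure on $\Pi_n/n$ converges in probability to the measure $\mu$ on $[0,1]^2$ with $\mu([0,x]\times[0,y])=\max(\Phi(x,y),x+y-1)$.*

The measure $\mu$ has a positive density on $\mathcal D=\mathcal C\cap\{\Phi>x+y-1\}$. The rest of its mass lies on the arc $\Gamma=\mathcal C\cap\{\Phi=x+y-1\}$.

A sample of $\Pi_n$ does not look like $n$ independent points drawn from $\mu$. The authors of [16] observe a layered structure and ask for a description of the local behavior, for instance through descents and the major index. Defant [6, Section 6] observes the same "stripes" in many random Demazure products, and asks for a rigorous account of them and for local limits.

To describe the answer, define on $\mathcal C$
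$$
\alpha=\partial_x\Phi=\frac{\sqrt{sy/x}-s}{p},\qquad \beta=\partial_y\Phi=\frac{\sqrt{sx/y}-s}{p},
$$
and let $\chi=\alpha(1-\alpha)$ and $\chi'=\beta(1-\beta)$. Both $\alpha$ and $\beta$ lie in $(0,1)$. Let $\tau(\chi)$ be the hitting time of $-1$ for a random walk started at $0$, whose steps are $+1$ and $-1$ with probability $\chi$ each and $0$ otherwise.

**Definition 1.2.** Let $(x,y)\in\mathcal C$. The *stripe* $S_{x,y}\subset\mathbb Z^2$ is the range of a two-sided random walk through the origin with i.i.d. steps $(\xi,-\xi')$, where $\xi$ and $\xi'$ are independent and distributed as $\tau(\chi)$ and $\tau(\chi')$. The set $S^\circ_{x,y}$ is defined in the same way, with $\xi$ and $\xi'$ geometric on $\{1,2,\dots\}$ with means $1/(1-\alpha)$ and $1/(1-\beta)$.

### 1.1. Main results

A function of subsets of $\mathbb Z^2$ is *local* if it depends only on their intersection with a fixed finite box.

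**Theorem 1.3.** *For every continuous $h:[0,1]^2\to\mathbb R$ and every local $\varphi$,*
$$
\frac1n\sum_{z\in\Pi_n}h(z/n)\,\varphi(\Pi_n-z)\longrightarrow
\int_{\mathcal D}h\,\mathbb E\varphi(S_{x,y})\,d\mu+\int_\Gamma h\,\mathbb E\varphi(S^\circ_{x,y})\,d\mu
$$
*in probability.*

Thus a typical point has other points at bounded distance, although the mean density of the plot in $n\mathcal D$ is of order $1/n$. For example, $w_n(a+1)=w_n(a)-1$ for a positive fraction of all $a$, while $w_n(a+1)=w_n(a)+1$ for a vanishing fraction.

This clustering strongly restricts which permutations are likely to appear. Let $P_n(w)=\mathbb P(w_n=w)$, and let $H(w_n)=-\sum_wP_n(w)\log P_n(w)$ be the entropy.

**Theorem 1.4.** *There are constants $0<c<C$, depending only on $p$, such that for all large $n$*
$$
\max_wP_n(w)\le e^{-cn}\qquad\text{and}\qquad cn\le H(w_n)\le Cn .
$$
*Moreover, $P_n(w_n)\ge e^{-Cn}$ with probability tending to $1$.*

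In particular, at most $e^{Cn}$ of the $n!$ permutations carry almost all of the mass.

For $p=1/2$, the number $\Upsilon_w=2^{\binom n2}P_n(w)$ counts the pipe dreams of $w$. It is the principal specialization of the Grothendieck polynomial, taken with positive signs. It is suggested in [16] that typical permutations asymptotically maximize $\Upsilon_w$. Counting alone shows this up to a factor $e^{O(n\log n)}$. Theorem 1.4 gives the true order of the correction.

**Corollary 1.5.** *For $p=1/2$, with probability tending to $1$,*
$$
2^{\binom n2}e^{-Cn}\le\Upsilon_{w_n}\le\max_w\Upsilon_w\le 2^{\binom n2}e^{-cn}.
$$

### 1.2. Results: Descents

For $x\in(0,1)$ let $\alpha_*(x)=\min\big(1,\sqrt{s(1-x)/(px)}\big)$.

**Theorem 1.6.** *If $a/n\to x\in(0,1)$, then*
$$
\mathbb P\big(w_n(a-1)>w_n(a)\big)\longrightarrow\frac23+\frac{(1-\alpha_*(x))^3}{3}.
$$
*In particular, for $p=1/2$ the number of descents and the major index satisfy*
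$$
\frac{\mathbb E\,\mathrm{des}(w_n)}n\to\log2,\qquad \frac{\mathbb E\,\mathrm{maj}(w_n)}{n^2}\to\frac34-\frac\pi8 .
$$

**Remarks.** The law of $\tau(\chi)$ is familiar from the multi-type TASEP. It governs the gaps between second class particles at vanishing density (Ferrari, Fontes and Kohayakawa [7]), and the gaps between labels of particles with equal asymptotic speeds (Amir, Angel and Valkó [1, Theorem 1.8]). The constant $2/3$ is the overtaking probability of Ferrari, Gonçalves and Martin [8]. See Martin and Schmidt [15] for the theory in discrete time. Equality of speeds places two pipes only within $o(n)$ of each other. What is new in Theorem 1.3 is that their distance is bounded, together with the joint law of the two coordinates. The entropy bound depends on this.

At scale $n^{2/3}$, the continuum counterpart of the plot is the shock measure of the Airy sheet. Its support is studied by Ganguly and Hegde [9] and by Dauvergne and Pankratz [4]. Those results do not reach the lattice scale, but we use several ideas from that subject. One is Hammond's link [10] between disjoint geodesics and near collisions in a line ensemble. Another is Gibbs resampling, as in Corwin and Hammond [3]. Lemma 3.1 below is a two-column analogue of the "down-the-middle" identities of Dauvergne and Syed [5].

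We treat only the staircase, and not the other shapes of [6]. We do not determine whether $H(w_n)/n$ converges.

### 1.3. Overview of the paper

Section 2 expresses $w_n$ through the first columns of RSK shapes. Section 3 shows that the points of the plot are produced by collisions of the first two columns. Section 4 proves that the third column is rarely close enough to interfere. In Section 5 we resample the first two columns and obtain the law of the plot near a given point, with a polynomial error. Theorems 1.3 and 1.6 are proved in Section 6, and Theorem 1.4 in Section 7.

## 2. Preliminaries

### 2.1. Rank functions

Let $(M_{ij})_{i,j\ge1}$ be i.i.d. with $\mathbb P(M_{ij}=k)=ps^k$ for $k\ge0$. For every $n$, declare a tile with $i+j\le n$ to be an elbow when $M_{ij}>0$. An *antidiagonal* is a sequence of tiles whose rows strictly decrease and whose columns strictly increase. Let $r(a,b)$ be the maximal length of an antidiagonal of nonzero entries of $M$ in $[1,a]\times[1,b]$.

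The description of ranks by antidiagonals goes back to Knutson and Miller [12]. We include a proof of the form we need.

**Lemma 2.1.** *For $a,b\le n$ we have $\#\{a'\le a:w_n(a')\le b\}=\max(r(a,b),a+b-n)$.*

*Proof.* Call a pipe small if its label is at most $a$. Let $G(i,j)$ count the small pipes that leave row $i$ upward in columns $1,\dots,j$, so that $G(a+1,\cdot)=G(\cdot,0)=0$.

Two pipes meeting at a tile have crossed before exactly when the left one has the larger label. Hence the top output of a tile is small if and only if the left input is small and, in addition, the bottom input is small or the tile is an elbow. For $i\le a$, the left input is small exactly when $G(i,j-1)=G(i+1,j-1)$. Therefore
$$
G(i,j)=\max\big(G(i+1,j),\,G(i,j-1),\,G(i+1,j-1)+\mathbf 1\{(i,j)\text{ is an elbow}\}\big).
$$
So $G(1,b)$ is the length of the longest antidiagonal of elbows in $[1,a]\times[1,b]$.

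This length is at least $r(a,b)$, and the tiles with $i+j=n+1$ show that it is at least $a+b-n$. An antidiagonal through a tile with $i+j>n$ has length at most $(a-i)+1+(b-j)\le a+b-n$. Any other antidiagonal of elbows has length at most $r(a,b)$. ∎

Define $\sigma(a)=\min\{b:r(a,b)>r(a-1,b)\}$, with $\min\emptyset=\infty$. We identify $\sigma$ with the set of its finite points $(a,\sigma(a))$. Lemma 2.1 with $n\ge a+b$ shows that $\sigma$ is a partial permutation and that $r(a,b)=|\sigma\cap([1,a]\times[1,b])|$.

Put $u(a,b)=r(a,b)-(a+b-n)$. This function is nonincreasing in both variables, and the rank function of $w_n$ is $a+b-n+u^+$. Taking differences in $a$ gives
$$
w_n(a)=\min(\sigma(a),\theta_n(a)),\qquad \theta_n(a)=\min\{b:u(a-1,b)\le0\}.\tag{2.1}
$$
The function $\theta_n$ is nonincreasing. We call the points of $\Pi_n\setminus\sigma$ *wall points*.

### 2.2. RSK shapes

Let $\lambda(a,b)$ be the RSK shape of the restriction of $M$ to $[1,a]\times[1,b]$, and let $c_1\ge c_2\ge\cdots$ be its column lengths. We use four standard facts. See [14] for the first two and [11] for the others.

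**(R1)** We have $c_1=r(a,b)$. Increasing $a$ or $b$ by one increases each column by $0$ or $1$.

**(R2)** If $\lambda,\eta,\zeta,\rho$ are the shapes at $(a,b)$, $(a-1,b)$, $(a,b-1)$, $(a-1,b-1)$, then their rows satisfy
$$
\rho_k=\max(\eta_{k+1},\zeta_{k+1})+\min(\eta_k,\zeta_k)-\lambda_{k+1}.
$$

**(R3)** Call $(\lambda(i,b))_{i\le a}$ and $(\lambda(a,j))_{j\le b}$ the first and second *arms* at $(a,b)$. Every pair of sequences of partitions that start at $\emptyset$, grow as in (R1) and have a common endpoint $\lambda$ occurs with probability $p^{ab}s^{|\lambda|}$.

**(R4)** For $a\le b$, the numbers $\lambda_i+a-i$, $i\le a$, form the $a$-point Meixner ensemble with weight $\binom{x+b-a}{x}s^x$.

The complement in $\mathbb Z_{\ge0}$ of the set in (R4) consists of the numbers $y_k=a-c_k+k-1$, $k\ge1$. By complementation [2, Appendix A.3], it is determinantal with the projection kernel
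$$
K(x,y)=\sum_{k\ge a}f_k(x)f_k(y).
$$
Here $f_k(x)$ is $(-1)^x$ times the $k$th orthonormal Meixner function. The signs do not affect determinants. With $\nabla f(x)=f(x+1)-f(x)$, the Meixner difference equation [13, Section 9.10] reads
$$
pk\,f_k(x)=U(x)f_k(x)+\gamma_{x+1}\nabla f_k(x)-\gamma_x\nabla f_k(x-1),\tag{2.2}
$$
where
$$
\gamma_x=\sqrt{sx(x+b-a)},\qquad U(x)=x+s(x+b-a+1)+\gamma_x+\gamma_{x+1}.
$$

### 2.3. Conventions

The functions $\alpha,\beta,\chi,\chi'$ depend only on $y/x$, so we may evaluate them at $(a,b)$. They satisfy
$$
\alpha\beta=s(1-\alpha)(1-\beta),\qquad a\chi=b\chi'.\tag{2.3}
$$

Write $N=a+b$. A pair $(a,b)\in\mathcal C$ is *regular* if $\chi\ge(\log N)^{-A}$, where $A$ is an arbitrary fixed constant. In that case $\alpha,1-\alpha,\beta,1-\beta$ are all $N^{-o(1)}$. All estimates are uniform over regular pairs as $N\to\infty$. Since $A$ is arbitrary, they also hold within distance $N^{3/4}$ of a regular pair. A quantity is *negligible* if it is at most $\exp(-N^c)$ for some fixed $c>0$.

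## 3. A reflection rule

Fix a corner $(a,b)$ and $m\le\min(a,b)$. Write $c_k[i,j]$ for the $k$th column of $\lambda(a-i,b-j)$. Let $g=c_1-c_2$ be the *gap*, and put $g_0=g[0,0]$.

For $1\le i,j\le m$, *cell* $(i,j)$ means the site $(a-i+1,b-j+1)$. These cells form the *window*. We call $i\ge1$ a *record* of the first arm if $g[i,0]<\min_{i'<i}g[i',0]$, and define records of the second arm likewise.

**Lemma 3.1.**

1. *If $\sigma$ has a point in the window, then $g_0<2m$.*
2. *Suppose $c_2[0,0]-c_3[0,0]>2m$. Then cell $(i,j)$ belongs to $\sigma$ if and only if $i$ is the $k$th record of the first arm and $j$ is the $l$th record of the second, for some $k,l$ with $k+l=g_0+1$.*

*Proof.* Consider a site with surrounding shapes $\lambda,\eta,\zeta,\rho$ as in (R2). It belongs to $\sigma$ exactly when, for some $t$, the shape $\lambda$ has $t+1$ rows and the other three have $t$ rows.

Suppose that $\lambda$ has $t+1$ rows and that $\eta,\zeta$ have $t\ge1$ rows. By (R2), $\rho_t=\min(\eta_t,\zeta_t)-\lambda_{t+1}$. If this is positive, then $\lambda_t\ge\eta_t\ge2$, so $g(\lambda)\le1$. The bound $g(\lambda)\le1$ is trivial for $t=0$. The gap changes by at most one in each step, so part 1 follows.

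For part 2, let $t_0=c_3[0,0]$. In all shapes under consideration, row $t_0+1$ has length exactly $2$. Summing (R2) over $k>t_0$ shows that $c_1+c_2$ has vanishing mixed difference. The mixed difference of $c_1$ is the indicator of $\sigma$, so
$$
g(\rho)=g(\eta)+g(\zeta)-g(\lambda)+2\cdot\mathbf 1\{\text{the site is in }\sigma\}.
$$
The criterion $\rho_t>0$ now means $\lambda_{t+1}=1$ and $\eta_t=\zeta_t=2$. Thus the site is in $\sigma$ exactly when $(g(\lambda),g(\eta),g(\zeta))=(1,0,0)$. This is also the only way for $g(\eta)+g(\zeta)-g(\lambda)$ to be negative. We obtain
$$
g[i,j]=\big|\,g[i-1,j]+g[i,j-1]-g[i-1,j-1]\,\big|,\tag{3.1}
$$
and $\sigma$ consists of the cells at which the absolute value changes the sign.

Let $D(i)$ and $D'(j)$ count the records of the two arms up to $i$ and $j$, and set
$$
\tilde g[i,j]=g[i,0]+g[0,j]-g_0+2\big(D(i)+D'(j)-g_0\big)^+ .
$$
This agrees with $g$ on the arms. It is nonnegative, since $g[i,0]\ge g_0-D(i)$ and $g[0,j]\ge g_0-D'(j)$. Its mixed difference is $2$ at the cells described in the lemma and $0$ at all others. At each described cell the three preceding values are $(1,0,0)$. Hence $\tilde g$ solves (3.1), with sign changes at exactly those cells. By induction $\tilde g=g$. ∎

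## 4. The longest columns

A given site belongs to $\sigma$ with probability about $1/N$. We therefore need to exclude the influence of the third column with a probability much smaller than that. Crude exponents suffice, but they must hold close to the boundary of $\mathcal C$, so we derive them directly from (2.2).

**Lemma 4.1.** *Let $(a,b)$ be regular.*

1. *The probability that $|r(a,b)-\Phi(a,b)|>N^{2/5}$ is negligible.*
2. *For $1\le D\le N^{1/10}$ and any integer $t$,*
$$
\mathbb P(c_1=t,\ c_1-c_2\le D)\le D^3N^{-3/5+o(1)},\qquad
\mathbb P(c_1-c_3\le D)\le D^8N^{-7/5+o(1)}.
$$

*Proof.* By symmetry assume $a\le b$. Put $d=N^{2/5}$, $\ell=\lceil N^{1/3}\rceil$ and
$$
x_0=a-\Phi(a,b)=pa(1-\alpha)^2=N^{1-o(1)}.
$$
A computation gives $(\sqrt{x_0}+\sqrt{s(x_0+b-a)})^2=pa$, so $|U(x_0)-pa|\le N^{o(1)}$. We have $\nabla U\ge1$ everywhere. Within $4d$ of $x_0$, the differences $\nabla U$ and $\nabla\gamma$ are at most $N^{o(1)}$, and $N^{1-o(1)}\le\gamma_x\le N$.

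*Decay.* Let $X$ be an integer with $|X-x_0|\le3d$, and put $E_k=pk-U(X)$. We claim that
$$
\sum_{k:\,E_k\ge d/4}E_k^2f_k(x)^2\ \text{ is negligible for all }x\le X-d/4.\tag{4.1}
$$
Take such a $k$, and choose the sign of $f=f_k$ so that $f(0)>0$. Let $J(x)=\gamma_{x+1}\nabla f(x)$ and $J(-1)=0$. By (2.2) and induction, $f$ is positive and increasing on $[0,X]$, and $J(x)-J(x-1)\ge E_kf(x)$ there. Hence $f(x+2\ell)\ge\ell^2E_kf(x)/N$ whenever $x+2\ell\le X$. Since $|f|\le1$, iteration gives
$$
f(x)\le(N^{1/3}/E_k)^{\lfloor d/8\ell\rfloor}\qquad\text{for }x\le X-d/4 .
$$
The exponent is of order $N^{1/15}$, and summing over $k$ proves (4.1).

*Location of $y_1$.* Take $X=\lfloor x_0-d/2\rfloor$. Then $E_k\ge d/4$ for all $k\ge a$, so $\sum_{x\le x_0-d}K(x,x)$ is negligible. So is $\mathbb P(y_1\le x_0-d)$.

For the other side, choose $cN^{1/15}$ disjoint intervals of length $\ell$ in $[x_0+d/2,x_0+d]$. On each, take a unit vector $v$ obtained by sampling a rescaled fixed smooth bump function, and a point $z$ of the interval. Let $\mathcal J$ be the symmetric operator on the right of (2.2). Then
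$$
\|(\mathcal J-U(z))v\|\le N^{o(1)}(\ell+N/\ell^2)=N^{1/3+o(1)}.
$$
For $k<a$ we have $U(z)-pk\ge d/4$. Bessel's inequality gives $\sum_{k<a}\langle v,f_k\rangle^2=o(1)$, so $\langle v,Kv\rangle\ge1/2$. The restriction $K'$ of $K$ to $[0,x_0+d]$ thus has trace at least $cN^{1/15}/2$, and
$$
\mathbb P(y_1>x_0+d)=\det(I-K')\le e^{-\operatorname{tr}K'}.
$$
Since $y_1=a-r(a,b)$, this proves part 1.

*Repulsion.* Let $F(x)=(f_k(x))_{k\ge a}\in\ell^2$, so that $K(x,y)=\langle F(x),F(y)\rangle$ and $\|F(x)\|\le1$. Take $X=\lfloor x_0+3d\rfloor$ and $|x-x_0|\le2d$. For $k\ge a$ we have $|pk-U(x)|\le E_k^++dN^{o(1)}$. By (4.1), the vector $((pk-U(x))f_k(x))_{k\ge a}$ has norm at most $dN^{o(1)}$. Now (2.2) gives
$$
\|\nabla^2F(x-1)\|\le N^{-3/5+o(1)}.
$$
Comparing $\nabla F$ with its average over $\lceil N^{3/10}\rceil$ consecutive sites, we get $\|\nabla F(x)\|\le N^{-3/10+o(1)}$ for $|x-x_0|\le3d/2$.

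Correlation functions are Gram determinants of the vectors $F(x)$. Let $x<y<z\le x+3D$ with $|x-x_0|\le d$. The distance from $F(y)$ to $F(x)$ is at most $DN^{-3/10+o(1)}$. By linear extrapolation, the distance from $F(z)$ to the span of $F(x)$ and $F(y)$ is at most $D^2N^{-3/5+o(1)}$. So the two-point function is at most $D^2N^{-3/5+o(1)}$, and the three-point function is at most $D^6N^{-9/5+o(1)}$. Sum the first over $y$ and the second over $x,y,z$, and use part 1 for the remaining values of $y_1$. ∎

**Lemma 4.2.** *Let $(a,b)$ be regular.*

1. *We have $\mathbb P(\sigma(a)\le b)=\alpha+O(N^{-1/4})$ and $\mathbb P(\sigma(a-1)>b,\ \sigma(a)>b)=(1-\alpha)^2+O(N^{-1/4})$.*
2. *For $R=\lfloor N^{1/40}\rfloor$, the probability that $|r(a,b)-r(a-R,b)-\alpha R|>R^{11/20}$ is negligible. The same holds in the second variable, with $\beta$ in place of $\alpha$.*

*Proof.* Let $T=\lfloor N^{7/10}\rfloor$ and $I_k=r(a,b)-r(a-k,b)$ for $k\le R$. Consider the path $i\mapsto r(i,b)$ on an interval of length $T$, and condition on its endpoints and on the other columns. By (R3), it is uniform among the paths with steps in $\{0,1\}$ that stay weakly above the second column. By the FKG inequality, it stochastically dominates the uniform path with the same endpoints.

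On the interval $[a-T,a]$, this bounds $I_k$ stochastically from above by a hypergeometric variable with $k$ draws from $T$ items. On $[a-k,a-k+T]$ it gives a lower bound of the same kind. By Lemma 4.1, both success fractions are $\alpha+O(N^{-3/10})$ outside a negligible event. The cases $k=1,2$ give part 1, and Hoeffding's inequality for sampling without replacement gives part 2. ∎

## 5. The neighborhood of a point

### 5.1. Resampling two columns

Fix a regular corner $(a,b)$. Let $R=\lfloor N^{1/40}\rfloor$ and $m\le N^{1/200}$, and use the notation of Section 3. Put
$$
A_k=c_k[R,0],\qquad B_k=c_k[0,R],\qquad t=c_2[0,0].
$$
Moving away from the corner, a column either drops by one or stays flat. On the first arm, give these steps *weights* $\alpha$ and $1-\alpha$. On the second arm use $\beta$ and $1-\beta$.

By (2.3), for fixed $A_k$ and $B_k$, the product of the weights of the $2R$ steps of column $k$ is proportional to $s^{c_k[0,0]}$. So (R3) has the following form. Resample some columns along the first $R$ steps of both arms, keeping their endpoints and all other columns fixed. Then every outcome in which the columns stay ordered has probability proportional to its weight.

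Let $\pi$ be the mass function of $\mathrm{Bin}(L,\alpha)$. By the Lindström–Gessel–Viennot formula, the ordered pairs of paths that go from $(x_1,x_2)$ to $(A_1,A_2)$ in $L$ steps have total weight
$$
\pi(v_1)\pi(v_2)(1-q),\qquad q=\frac{\pi(v_1+H)\,\pi(v_2-H)}{\pi(v_1)\,\pi(v_2)},\tag{5.1}
$$
where $v_k=x_k-A_k$ and $H=A_1-A_2+1$. The weight is zero if $\pi(v_1)\pi(v_2)=0$.

Let $\mathcal T$ be the event that $t-c_3[0,0]>R$ and
$$
|t-A_k-\alpha R|\le2R^{3/5},\qquad |t-B_k-\beta R|\le2R^{3/5}\qquad(k=1,2).
$$

**Lemma 5.1.** $\mathbb P(\{g_0\le2m\}\setminus\mathcal T)\le N^{-6/5+o(1)}$.

*Proof.* If $g_0\le2m$ and $t-c_3[0,0]\le R$, then $c_1-c_3\le2R$ at the corner. By Lemma 4.1 this has probability at most $N^{-6/5+o(1)}$. If instead $t-c_3[0,0]>R$, then $c_3[0,0]\le\min(A_2,B_2)$.

We may also assume the bounds of Lemma 4.2(2) for the first column. Then $\mathcal T$ holds unless $A_1-A_2$ or $B_1-B_2$ exceeds $R^{3/5}$. By symmetry, consider the first case.

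Condition on $c_1[0,0]$, on $A_1,A_2,B_1,B_2$, and on the columns $k\ge3$ along both arms. Suppose that these data satisfy the first-column bounds, $c_3[0,0]\le\min(A_2,B_2)$ and $A_1-A_2>R^{3/5}$. The third column then imposes no constraint. The conditional law of $t$ is proportional to a function $W(t)$, which is the product of (5.1) with $L=R$ and its analogue for the second arm.

By log-concavity of $\pi$, the factors $1-q$ are nonincreasing in $t$. So whenever $W(t)>0$,
$$
\frac{W(t-1)}{W(t)}\ge\frac{v(1-\alpha)}{(R-v+1)\alpha}\cdot\frac{v'(1-\beta)}{(R-v'+1)\beta},\qquad v=t-A_2,\quad v'=t-B_2 .
$$
Let $\Delta=\lfloor R^{11/20}\rfloor$. For $t\ge c_1[0,0]-2m-\Delta$ we have $v\ge\alpha R+R^{3/5}/2$ and $v'\ge\beta R-3R^{11/20}$. The ratio is therefore at least
$$
\big(1+R^{-2/5}/2\big)\big(1-R^{-9/20+o(1)}\big)\ge1+R^{-2/5}/3 .
$$
It follows that $W(t-\Delta)\ge\exp(cR^{3/20})W(t)$ for all $t\ge c_1[0,0]-2m$. Hence the conditional probability of $g_0\le2m$ is negligible. ∎

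A *pattern* $\mathsf x$ consists of a value $g_0\in[0,2m]$ and the first $m$ steps of the first two columns on both arms, with the gap nonnegative throughout. Define
$$
\omega(\mathsf x)=(g[m,0]+1)(g[0,m]+1)\prod(\text{step weights of }\mathsf x).
$$

**Lemma 5.2.** *There is a number $Z=Z(a,b,m)$ such that, uniformly over patterns,*
$$
\mathbb P(\mathsf x\text{ occurs},\ \mathcal T)=Z\,\omega(\mathsf x)\,\big(1+O(N^{-1/300})\big).
$$

*Proof.* Condition on $t,A_1,A_2,B_1,B_2$ and the columns $k\ge3$ along both arms. These data determine whether $\mathcal T$ holds, and on $\mathcal T$ the third column imposes no constraint. The conditional probability of $\mathsf x$ is proportional to the product of its step weights and two factors of the form (5.1), with $L=R-m$.

On the first arm, $v_k=t-A_k+O(m)=\alpha L+O(R^{3/5})$ and $1\le H=O(R^{3/5})$. Let
$$
\varrho(v)=\frac{\pi(v+1)}{\pi(v)}=\frac{(L-v)\alpha}{(v+1)(1-\alpha)}.
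$$
For $v=\alpha L+O(R^{3/5})$ we have
$$
|\log\varrho(v)|\le R^{-2/5+o(1)},\qquad
\log\frac{\varrho(v)}{\varrho(v-H)}=-\frac H{\chi L}\big(1+O(R^{-2/5+o(1)})\big).
$$
Put $G=g[m,0]+1=v_1-v_2+H$, which is at most $3m+1$. Then $q=\prod_{i=0}^{G-1}\varrho(v_2+i)/\varrho(v_2+i-H)$. Therefore (5.1) equals
$$
\pi(t-A_1)\,\pi(t-A_2)\,\frac H{\chi L}\cdot G\cdot\big(1+O(mR^{-2/5+o(1)})\big).
$$
Apart from the error term, only $G$ depends on $\mathsf x$, and $mR^{-2/5}=O(N^{-1/200})$. Treat the second arm in the same way and average over the conditioning. ∎

In these two lemmas, $\alpha$ and $\beta$ may be evaluated at any site of the window. This preserves the first identity in (2.3), and changes $\alpha R$ and $\beta R$ by $o(1)$.

### 5.2. Interior points

**Proposition 5.3.** *Let $(a,b)$ be regular and $2\ell+1\le N^{1/200}$. If $|\varphi|\le1$ and $\varphi$ depends only on the box $[-\ell,\ell]^2$, then*
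$$
\Big|\mathbb E\Big[\mathbf 1\{\sigma(a)=b\}\big(\varphi(\sigma-(a,b))-\mathbb E\varphi(S_{a,b})\big)\Big]\Big|
\le CN^{-1/300}\,\mathbb P(\sigma(a)=b)+N^{-6/5+o(1)}.
$$
*The same bound holds for $|\mathbb P(\sigma(a)=b,\ \sigma(a-1)>b)-(1-\alpha^2)\mathbb P(\sigma(a)=b)|$.*

*Proof.* Use the corner $(a+\ell,b+\ell)$ and $m=2\ell+1$, so that $(a,b)$ is the central cell. By Lemma 3.1(1) and Lemma 5.1, we may restrict to $\mathcal T\cap\{g_0\le2m\}$. There, Lemma 3.1(2) recovers the points in the window from the pattern, and they form a decreasing chain. By Lemma 5.2, it suffices to show that under $\omega$, conditioned on a point at the center, this chain has the law of $S_{a,b}$ restricted to the window.

Under the step weights, the gaps on the two arms are independent lazy walks with parameters $\chi$ and $\chi'$. The function $g+1$ is harmonic for such a walk killed at $-1$. Let $\tau_k$ be the hitting time of $-k$ for an unkilled walk $Y$ started at $0$ with parameter $\chi$. Define $\tau'_l$ likewise with $\chi'$. By the hitting time theorem, for each $i\ge1$,
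$$
\sum_{k\ge1}k\,\mathbb P(\tau_k=i)=\sum_{k\ge1}\frac{k^2}i\,\mathbb P(Y_i=-k)=\chi.\tag{5.2}
$$

Fix cells $(i_1,j_1),\dots,(i_d,j_d)$ with $i_1<\dots<i_d$ and $j_1>\dots>j_d$. We compute the $\omega$-mass of the event that they are consecutive points of the chain. Suppose that $i_1$ is the $k$th record of the first arm and $j_d$ is the $l$th record of the second. Then $g_0=k+l+d-2$, which is automatically less than $2m$. The first gap equals $l-1$ at time $i_d$, and the second equals $k-1$ at time $j_1$. By harmonicity, summing over the later steps contributes the factors $l$ and $k$. Summing over $k$ and $l$ with (5.2), we find that the mass is
$$
\chi\chi'\prod_{e=1}^{d-1}\mathbb P(\tau_1=i_{e+1}-i_e)\,\mathbb P(\tau_1'=j_e-j_{e+1}).
$$

In particular, each single cell has mass $\chi\chi'$. After conditioning on the center, every run of consecutive points through the center has the same probability as in $S_{a,b}$. These probabilities determine the law in the window, by inclusion and exclusion over extensions of a run at its two ends.

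For the last assertion, use the corner $(a,b)$ and $m=2$. Cell $(1,1)$ is a point exactly when $g_0=1$ and both gaps vanish after one step. From gap $0$, the second step on the first arm has three possibilities:

- both columns drop, with $\omega$-weight $\alpha^2$;
- neither drops, with $\omega$-weight $(1-\alpha)^2$;
- only the second drops, with $\omega$-weight $2\chi$.

These weights sum to $1$, and $\sigma(a-1)\le b$ exactly in the first case. ∎

### 5.3. Wall points

**Proposition 5.4.** *Fix $\ell$ and $\varphi$ as above. Let $(a,b)$ be regular with $a,b\le n-\ell$, and let $V$ be the event that it is a wall point. Then for large $N$*
$$
\Big|\mathbb E\Big[\mathbf 1_V\big(\varphi(\Pi_n-(a,b))-\mathbb E\varphi(S^\circ_{a,b})\big)\Big]\Big|\le CN^{-1/300}\,\mathbb P(V)+N^{-1/2}.
$$

*Proof.* Use the corner $(a+\ell,b+\ell)$ and $m=2\ell+1$. Put $t_*=a+b+2\ell-n$ and $u_0=c_1[0,0]-t_*$. If $u_0\ge0$, then $\Pi_n=\sigma$ in the window. If $u_0\le-2m$, then $\Pi_n$ has no points there. So $V$ implies $-2m<u_0<0$.

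Let $\mathcal T'$ be the event that $c_2[0,0]<t_*-2R$ and that both $|t_*-A_1-\alpha R|$ and $|t_*-B_1-\beta R|$ are at most $R^{3/5}$. By Lemmas 4.1(2) and 4.2(2),
$$
\mathbb P(\{-2m<u_0<0\}\setminus\mathcal T')\le R^3N^{-3/5+o(1)}=N^{-21/40+o(1)}.
$$

On $\mathcal T'$, resample only the first column. For $-2m<u_0<0$ the second column imposes no constraint. As in Lemma 5.2, the binomial factors from the outer $R-m$ steps are constant up to a factor $1+O(N^{-1/300})$. Up to this factor, the joint law of $u_0$ and the inner steps is proportional to the product of the step weights.

By Lemma 3.1(1), $\sigma$ has no points in the window. So $u[i,j]=u_0+E(i)+E'(j)$, where $E$ and $E'$ count the flat steps on the two arms. Cell $(i,j)$ belongs to $\Pi_n$ exactly when steps $i$ and $j$ are flat and $u[i,j]=1$. Conditioning on a point at the center forces two steps to be flat and determines $u_0$, but leaves all other steps independent. The flat steps of the two arms are matched in reverse order, which gives $S^\circ_{a,b}$. ∎

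## 6. The local limit and descents

Lemma 4.1(1), together with monotonicity, the Lipschitz property and $r\le\min(a,b)$, shows that $r(xn,yn)/n\to\Phi(x,y)$ locally uniformly in probability. So the measure $n^{-1}\sum_{z\in\sigma}\delta_{z/n}$ converges to the measure $\nu$ with density $\partial_y\alpha$ on $\mathcal C$.

Also $\theta_n(xn)/n\to y_*(x)$. Here $y_*(x)=1$ for $x\le s$. For $x>s$ we have $y_*(x)=(\sqrt{sx}+\sqrt{p(1-x)})^2$; the graph of this function is $\Gamma$, and $\alpha(x,y_*(x))=\alpha_*(x)$. By (2.1), the rescaled points of $\Pi_n\cap\sigma$ converge to $\mu|_{\mathcal D}$, and the wall points converge to $\mu|_\Gamma$.

*Proof of Theorem 1.3.* Let $z_n$ be a uniform point of $\Pi_n$. Let $z$ have law $\mu$. Given $z$, let $\Xi$ be $S_z$ if $z\in\mathcal D$ and $S_z^\circ$ if $z\in\Gamma$. We first show that
$$
\mathbb E\,h(z_n/n)\varphi(\Pi_n-z_n)\to\mathbb E\,h(z)\varphi(\Xi).\tag{6.1}
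$$

For the points of $\Pi_n\cap\sigma$, we may restrict to a compact subset of $\mathcal D$, at an arbitrarily small cost. Near this subset $\Pi_n=\sigma$ with probability tending to $1$. We sum Proposition 5.3 over $O(n^2)$ sites, and the total error is $o(n)$.

For the wall points, we may restrict to $s+\varepsilon\le a/n\le1-\varepsilon$. With probability tending to $1$ these points are regular. They satisfy $u(a-1,b)=0$, so by Lemma 4.1(1) we may assume $|\Phi(a,b)-(a+b-n)|\le2N^{2/5}$. This leaves $O(n^{7/5})$ sites, and Proposition 5.4 again gives a total error $o(n)$. This proves (6.1).

To pass to convergence in probability, we average along stripes. Fix $L$. For points $v,v'$ of the plot, put $Tv=v'$ if both of the following hold:

- $v'$ has the smallest first coordinate among the points in $v+[1,L]\times[-L,-1]$;
- $v$ has the largest first coordinate among the points in $v'+[-L,-1]\times[1,L]$.

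This is a locally defined, injective partial map. On $\Xi$, it moves to the next point of the chain whenever both gaps are at most $L$.

Let $\bar\varphi(v)$ be the average of $\varphi(\Pi_n-T^kv)$ over $1\le k\le k_0$, with undefined terms counted as zero. By injectivity of $T$ and uniform continuity of $h$, replacing $\varphi(\Pi_n-v)$ by $\bar\varphi(v)$ changes the average in the theorem by at most $o(1)$ plus a constant times the fraction of points outside the range of $T^{k_0}$. By (6.1), the limiting expectation of this fraction tends to $0$ as $L\to\infty$.

Choose a continuous function $\psi$ within $\varepsilon$ of $\mathbb E[\varphi(\Xi)\mid z]$ in $L^1(\mu)$. Given $z$, the steps of $\Xi$ are i.i.d. The ergodic theorem and (6.1) therefore give
$$
\limsup_n\mathbb E|\bar\varphi(z_n)-\psi(z_n/n)|\le3\varepsilon,
$$
provided that $k_0$ and then $L$ are large enough. Finally, $n^{-1}\sum_{v\in\Pi_n}(h\psi)(v/n)\to\int h\psi\,d\mu$ in probability. Letting $\varepsilon\to0$ completes the proof. ∎

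The same argument applies to $\sigma$, where there is no wall. For local $\varphi$ it gives
$$
\frac1n\sum_{(a,b)\in\sigma,\ a\le n}\varphi(\sigma-(a,b))\to\int_{x\le1}\mathbb E\varphi(S_{x,y})\,d\nu\quad\text{in probability}.\tag{6.2}
$$
The restriction of $\nu$ to $\{x\le1\}$ is a probability measure under which $\alpha$ is uniform on $[0,1]$.

*Proof of Theorem 1.6.* By Lemma 4.2(1), $\sigma(a)/n$ and $\sigma(a-1)/n$ have a continuous limit law, with distribution function $\alpha(x,\cdot)$ on the cone. Up to probability $o(1)$, each of the two labels gives a wall point exactly when its value under $\sigma$ exceeds $y_*(x)n$. We use (2.1) in three cases.

If $a$ does not give a wall point, there is a descent exactly when $\sigma(a-1)>\sigma(a)$. Summing the last assertion of Proposition 5.3 over $b$, this case contributes $\int_0^{\alpha_*}(1-\alpha^2)\,d\alpha$.

If both labels give wall points, there is a descent because $\theta_n$ is nonincreasing. By Lemma 4.2(1), this case contributes $(1-\alpha_*)^2$.

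If only $a$ gives a wall point, there is an ascent, up to probability $o(1)$.

The total is $\alpha_*-\alpha_*^3/3+(1-\alpha_*)^2=\frac23+\frac13(1-\alpha_*)^3$.

For $p=1/2$, we have $\alpha_*(x)<\alpha$ exactly when $x>1/(1+\alpha^2)$. Write $\frac13(1-\alpha_*)^3=\int_{\alpha_*}^1(1-\alpha)^2d\alpha$. Integrating against $dx$ and $x\,dx$ gives
$$
\frac23+\int_0^1\frac{(1-\alpha)^2\alpha^2}{1+\alpha^2}\,d\alpha=\log2,
$$
$$
\frac13+\frac12\int_0^1(1-\alpha)^2\Big(1-\frac1{(1+\alpha^2)^2}\Big)d\alpha=\frac34-\frac\pi8 .
$$
∎

## 7. Entropy

### 7.1. Typical probabilities are at least exponentially small

We describe each point by its displacement from the preceding point of its stripe. The gaps have infinite mean, but their logarithms are integrable. Indeed, the reflection principle gives
$$
\mathbb P(\tau(\chi)>k)=\mathbb P(Y_k\in\{0,1\})\le C(\chi k)^{-1/2}.\tag{7.1}
$$

*Proof of Theorem 1.4, first part.* Let $\ell=\lfloor n^{1/500}\rfloor$, $L=\lceil2n/s\rceil$ and $\sigma^*(a)=\min(\sigma(a),L+1)$. Put $\chi_a=\chi(a,\sigma(a))$, with $\chi_a=0$ if this point is not in $\mathcal C$.

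Call $a\le n$ *linked* if $a\ge\sqrt n$, $\chi_a\ge(\log n)^{-2}$, and $\sigma$ contains a point $(a-i,\sigma(a)+j)$ with $1\le i,j\le\ell$. In that case let $X_a=(i,j)$, choosing the smallest $i$. Otherwise let $X_a=\sigma^*(a)$.

For linked $a$ we have $\sigma(a)+j\le L$. So the sequence $X=(X_1,\dots,X_n)$ determines $\sigma^*(1),\dots,\sigma^*(n)$ in turn. By Lemma 2.1, it determines $w_n$.

Give the symbol $(i,j)$ the weight $Q(i,j)=1/(6i^2j^2)$, and give each of the $L+1$ other symbols the weight $1/(2L+2)$. The weights sum to at most $1$. Put $\Lambda=-\sum_a\log Q(X_a)$. Gibbs' inequality gives the first bound below:
$$
H(w_n)\le H(X)\le\mathbb E\Lambda,\qquad \mathbb P\big(P_n(w_n)<e^{-\Lambda-n}\big)\le e^{-n}.\tag{7.2}
$$
For the second, note that $P_n(w_n)$ is at least the probability of the observed sequence $X$, and that $e^{-\Lambda}$ sums to at most $1$ over all sequences.

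Let $\sqrt n\le a\le n$. By Lemma 4.2(1), $\mathbb P(\chi_a<t)\le Ct$ for all $t\ge(\log n)^{-2}$. In particular,
$$
\mathbb E\big[\chi_a^{-1/2};\ \chi_a\ge(\log n)^{-2}\big]\le C .
$$
For $k\le\ell$, let $F_{a,k}$ be the event that $a$ is linked and both entries of $X_a$ are at most $k$. Sum Proposition 5.3 over the $b$ with $\chi(a,b)\ge(\log n)^{-2}$, and use (7.1) and (2.3). The errors total $O(n^{-1/600})$, which is $O(k^{-1/2})$. We obtain
$$
\mathbb P\big(F_{a,k}^c,\ \chi_a\ge(\log n)^{-2}\big)\le Ck^{-1/2}.
$$
Taking $k=\ell$ shows that $a$ is unlinked with probability $O((\log n)^{-2})$.

Let $\Lambda_k$ be the part of $\Lambda$ that comes from labels for which $F_{a,k}$ fails. Every symbol costs $O(\log n)$, so for fixed $k\ge2$
$$
\mathbb E\Lambda_k\le Cn\,k^{-1/2}\log k+o(n).\tag{7.3}
$$
Each remaining label costs at most $\log(6k^4)$. Taking $k=2$ gives $H(w_n)\le Cn$.

To get a bound in probability, let $\varphi_k$ be the following local function. It equals $\log(6i^2j^2)$ if $(-i,j)$ is the point of $[-k,-1]\times[1,k]$ with smallest $i$, and it equals $0$ if there is no such point. Then
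$$
\Lambda\le\Lambda_k+\sum_{(a,b)\in\sigma,\ a\le n}\varphi_k(\sigma-(a,b)).
$$
By (6.2), the sum divided by $n$ converges in probability to a number that is at most
$$
C_0=\int_{x\le1}\mathbb E\log\big(6\,\tau(\chi)^2\tau(\chi')^2\big)\,d\nu .
$$
This constant is finite by (7.1), since $\alpha$ is uniform. By (7.3) and Markov's inequality,
$$
\limsup_n\mathbb P\big(\Lambda>(C_0+2)n\big)\le Ck^{-1/2}\log k .
$$
Let $k\to\infty$ and apply (7.2). We conclude that $P_n(w_n)\ge e^{-(C_0+3)n}$ with probability tending to $1$. ∎

### 7.2. All probabilities are at most exponentially small

*Proof of Theorem 1.4, second part.* Let $b=\lfloor n/4\rfloor$ and $T=\lfloor\varepsilon n\rfloor$, with $\varepsilon>0$ small and fixed. For $|a-b|\le T$ we have $a+b\le n$, so $w_n$ determines the path $(r(a,b))_{|a-b|\le T}$. It suffices to bound the probability of each value of this path.

On this interval $\alpha$ is bounded away from $0$ and $1$, and $\mathbb Er=\Phi+o(n)$. Changing one row of $M$ changes $r$ by at most $1$. By McDiarmid's inequality there is a $\delta>0$ such that, outside an event of probability $e^{-cn}$, the path has at least $\delta n$ flat steps in its first half and at least $\delta n$ rising steps in its second half. A path without this property therefore has probability at most $e^{-cn}$.

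Given a path with this property, pair $\lfloor\delta n\rfloor$ flat steps of the first half with as many rising steps of the second half. Exchanging the steps in any subset of the pairs raises the path and keeps its endpoints. This gives $2^{\lfloor\delta n\rfloor}$ distinct paths, all of which stay above the second column whenever the original path does. By (R3), each is at least as likely as the original. So the original has probability at most $2^{-\lfloor\delta n\rfloor}$.

Hence $\max_wP_n(w)\le e^{-cn}$, which also gives $H(w_n)\ge cn$. ∎
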